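\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\title{A resolvent proof of the fractional Stokes and Stokes-Fourier limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hittmeir and Merino-Aceituno showed that a linear BGK equation conserving mass, momentum and energy has a fractional Stokes-Fourier limit if the equilibrium has a heavy tail or the collision frequency degenerates at zero velocity. We give a short proof of this theorem. A Laplace-Fourier transform reduces it to one identity on the finite-dimensional space of collision invariants, and one dilation of the velocity gives the limit of the whole diffusion matrix. The same argument covers both regimes and the fractional Stokes limit. It allows a wider range of exponents and needs no preparation of the initial data.
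\end{abstract}
\maketitle

\section{Introduction}

On large scales, a linear kinetic equation that conserves mass is usually described by a heat equation, see e.g.\ \cite{BLP}, \cite{DGP}. This description fails when long free flights are too frequent. Mellet, Mischler and Mouhot \cite{MMM} proved by a Laplace-Fourier transform that heavy-tailed equilibria lead to fractional diffusion instead, and a probabilistic derivation was given in \cite{JKO}. Mellet \cite{M} then developed a moments method, which was applied in \cite{BMP} to collision frequencies that vanish at zero velocity. Rates of convergence were obtained by spectral methods in \cite{BM} and by Wild sums in \cite{CMT}. All these works concern a single conserved quantity.

Hittmeir and Merino-Aceituno \cite{HM} extended the moments method to a BGK operator that also conserves momentum and energy, and derived fractional Stokes-Fourier and Stokes systems. Bouin, Kanzler and Mouhot \cite{BKM} later treated more general operators with these invariants. Following Ellis and Pinsky \cite{EP}, they construct the fluid eigenmodes and determine how the eigenvalues scale. Their coercivity hypothesis excludes a collision frequency that vanishes at the origin.

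The purpose of this note is to give a simpler proof of the limits in \cite{HM}. The model is
\begin{equation}\label{model}
\pa_t f+v\cdot\nabla_x f=\nu(v)\,(\mathcal K f-f),\qquad x,v\in\R^d,
\end{equation}
where
\begin{equation}\label{def.K}
\mathcal K f=M\,\phi\cdot A^{-1}\int_{\R^d}\nu\phi f\,dv,\qquad
A=\int_{\R^d}\nu\,\phi\otimes\phi\,M\,dv,\qquad
\phi(v)=\Big(1,\;v,\;\frac{|v|^2-d}{2}\Big).
\end{equation}
The equilibrium $M$ and the collision frequency $\nu$ are radial and positive for $v\ne0$, so that $A$ is positive definite. The equilibrium satisfies
\begin{equation}\label{mom}
\int_{\R^d} M\,dv=1,\qquad \int_{\R^d}|v|^2M\,dv=d,\qquad \int_{\R^d}|v|^4M\,dv=d(d+2).
\end{equation}
Two regimes are considered:
\begin{itemize}
\item \emph{Heavy tails:} $M=c_0|v|^{-d-\alpha}$ and $\nu=|v|^\beta$ on $\Omega=\{|v|\ge1\}$.
\item \emph{Gaussian:} $M=(2\pi)^{-d/2}e^{-|v|^2/2}$ on $\R^d$, and $\nu=|v|^\beta$ on $\Omega=\{|v|\le1\}$.
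\end{itemize}
In both regimes $\nu$ lies between two positive constants outside $\Omega$. The model \emph{without energy conservation} is obtained by taking $\phi=(1,v)$ and omitting the last condition in \eqref{mom}.

The rest of the introduction describes the method and states the results. Section~\ref{sec.cauchy} gives the uniform bounds. Section~\ref{sec.stat} contains the main step, which is the limit of a stationary equation in the velocity variable alone. Both theorems are deduced from it in Section~\ref{sec.proof}.

\subsection{The method and its origins}
For a bounded family of solutions, weak$^*$ convergence in time follows from convergence of the Laplace transforms. We may therefore fix the Laplace and Fourier variables. The conservation laws then become the single identity \eqref{key}, which involves two forms on the collision invariants. The acoustic form $J$ carries a diverging factor and forces the limit into its kernel. This gives incompressibility and the Boussinesq relation. The other form, $B^\e$, converges and gives the fractional Laplacian.

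The main saving over \cite{HM} is that $B^\e$ is treated as a whole. There, a test function is expanded and the resulting moments are estimated one by one, with separate singular integral computations for heavy tails, for the Gaussian and for the Stokes limit. Here all of this is replaced by one application of dominated convergence (Lemma~\ref{lem.B}). In contrast to \cite{BKM}, no eigenmodes are constructed. The only compactness we use is that of bounded sets in dimension at most $d+2$. The argument does rely on the BGK structure and on translation invariance in $x$.

The ingredients have known origins. The Laplace-Fourier transform, the elimination of the microscopic part and the rescaling of the symbol come from \cite{MMM}. For the scalar model, the two regimes appear side by side in Fourier variables in \cite{CHL}. The multiplier $r^\e$ in Section~\ref{sec.res} is the Fourier counterpart of the auxiliary function of \cite{M}, \cite{BMP}, \cite{HM}. The energy estimate and the moment $\psi$ below are those used in \cite{HM}. Reduction to a system on the collision invariants goes back to \cite{EP}, and projection onto the kernel of a fast operator is the averaging principle of Kurtz \cite{K}. We use no result of these papers.

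\subsection{Rescaling and function spaces}
For $0<\e\le1$ we study
\begin{equation}\label{CP}
\e^\gamma\pa_t f^\e+\e v\cdot\nabla_x f^\e=\nu(\mathcal K f^\e-f^\e),\qquad
f^\e(0)=f^{in}\in L^2_{x,v}(M^{-1}),
\end{equation}
where $L^2_{x,v}(\omega)=L^2(\R^{2d};\omega(v)\,dx\,dv)$. The initial moments are
\[
(\rho^{in},m^{in},\theta^{in})=\int_{\R^d}\Big(1,\;v,\;\frac{|v|^2-d}{d}\Big)f^{in}\,dv .
\]
We work with $h^\e=f^\e/M$ and $h^{in}=f^{in}/M$. Let $H$ be the complex space $L^2(M\,dv)$, with inner product $(g,h)=\int g\bar hM\,dv$ and norm $\|\cdot\|$, and let $\cH=L^2(\R^d;H)$. A hat denotes the unitary Fourier transform in $x$, with dual variable $k$. The operator $(-\Delta)^{\gamma/2}$ has symbol $|k|^\gamma$, and the projection $\mathbb P$ onto divergence-free fields has symbol $I-k\otimes k/|k|^2$. Finally we set
\[
\psi(v)=\frac{|v|^2-(d+2)}{2}.
\]

\subsection{Assumptions and results}

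\begin{ass}[Stokes-Fourier limit]\label{ass.1}
Energy is conserved, and one of the following holds.
\begin{itemize}
\item[(i)] The regime is that of heavy tails, with
\[
\alpha>5,\qquad \alpha+\beta<6,\qquad \beta<\frac{\alpha-4}{2},\qquad \gamma=\frac{\alpha-\beta-4}{1-\beta}.
\]
\item[(ii)] The regime is the Gaussian one, with $\beta>d+2$ and $\gamma=\dfrac{\beta+d}{\beta-1}$.
\end{itemize}
\end{ass}

\begin{thm}\label{thm.1}
Under Assumption~\ref{ass.1}, let $\kappa>0$ be the constant in \eqref{kappa}. Set $f=M(v\cdot m+\psi\,\theta)$, where
\[
m=\mathbb P m^{in},\qquad
\pa_t\theta=-\kappa(-\Delta)^{\gamma/2}\theta,\qquad
\theta(0)=\frac{d\,\theta^{in}-2\rho^{in}}{d+2}.
\]
Then, as $\e\to0$, the solution of \eqref{CP} satisfies
\begin{itemize}
\item[(a)] $f^\e\rightharpoonup^* f$ in $L^\infty(0,\infty;L^2_{x,v}(M^{-1}))$;
\item[(b)] $f^\e\rightharpoonup^* f$ in $L^\infty(\delta,\infty;L^2_{x,v}(\nu M^{-1}))$ for every $\delta>0$, and also for $\delta=0$ if $f^{in}\in L^2_{x,v}(\nu M^{-1})$.
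\end{itemize}
In particular, if $\nabla\cdot m^{in}=0$ and $\rho^{in}+\theta^{in}=0$, then $m=m^{in}$ and $\theta(0)=\theta^{in}$.
\end{thm}

\begin{rem}
Theorem 1 of \cite{HM} concerns the particular data just mentioned, under the further restrictions $\alpha+\beta>5$ in (i) and $\beta<d+3$ in (ii). It asserts convergence in $L^\infty(0,T;L^2_{x,v}(\nu M^{-1}))$. Part (b) gives this whenever $f^\e$ belongs to that space. Indeed, $f^\e(t)\to f^{in}$ in $L^2_{x,v}(M^{-1})$ as $t\to0$, so membership forces $f^{in}\in L^2_{x,v}(\nu M^{-1})$ by Fatou's lemma. This necessary condition is not stated in \cite{HM}. It holds automatically when $\nu$ is bounded, that is, except for heavy tails with $\beta>0$.
\end{rem}

\begin{ass}[Stokes limit]\label{ass.2}
Energy is not conserved, and the regime is that of heavy tails, with
\[
\alpha>3,\qquad \alpha+\beta<4,\qquad \beta<\frac{\alpha-2}{2},\qquad \gamma=\frac{\alpha-\beta-2}{1-\beta}.
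\]
\end{ass}

\begin{thm}\label{thm.2}
Under Assumption~\ref{ass.2}, statements (a) and (b) hold with $f=M\,v\cdot m$, where
\[
\pa_t m=-\kappa(-\Delta)^{\gamma/2}m,\qquad \nabla\cdot m=0,\qquad m(0)=\mathbb P m^{in},
\]
and $\kappa>0$ is the constant in \eqref{kappa}.
\end{thm}

\begin{rem}
This is the Stokes system of \cite[Theorem 2]{HM}, with zero pressure and without the restriction $\alpha+\beta>3$. The limiting density is given there as $\rho^{in}$, but it must be zero. Indeed, the momentum balance multiplied by $\e^{\gamma-1}$ yields $\nabla\rho=0$ in the limit, and $\rho(t)\in L^2(\R^d)$.
\end{rem}

\section{The Cauchy problem and uniform bounds}\label{sec.cauchy}

\subsection{The collision operator}
From now on one of the three cases 1(i), 1(ii), 2 of the assumptions holds. For heavy tails we have $\beta<1$, and in every case the conditions on the exponents give
\begin{equation}\label{int}
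1<\gamma<2,\qquad \int_{\R^d}(1+|v|+\nu^2)\,|\phi|^2M\,dv<\infty .
\end{equation}
Let $N\subset H$ be the span of the components of $\phi$, and let $Ph=\mathcal K(Mh)/M\in N$. By \eqref{def.K}, \eqref{int} and the Cauchy-Schwarz inequality,
\begin{equation}\label{P}
|Ph(v)|\le C|\phi(v)|\,\|h\|,\qquad (h-Ph,\nu q)=0\qquad\text{for all }h\in H,\ q\in N.
\end{equation}
In particular $P$ and $\nu P$ are bounded on $H$. With the abbreviation
\[
a=\e\,k\cdot v,
\]
equation \eqref{CP} becomes
\begin{equation}\label{fourier}
\e^\gamma\pa_t\hat h^\e+ia\hat h^\e+\nu(\hat h^\e-P\hat h^\e)=0 .
\end{equation}
If $u$ and $(\nu+ia)u$ belong to $H$, then so do $\nu u$ and $au$, and \eqref{P} gives
\begin{equation}\label{diss}
\operatorname{Re}\big(iau+\nu(u-Pu),\,u\big)=\|\sqrt\nu\,(u-Pu)\|^2\ge0 .
\end{equation}

\subsection{Well-posedness and bounds}
We need two standard facts about strongly continuous semigroups \cite[Sections III.1 and II.1]{EN}. First, the sum of a generator and a bounded operator is a generator with the same domain, and the two semigroups are related by Duhamel's formula. Second, for $\lambda>0$ the Laplace transform of a contraction semigroup with generator $L$ is $(\lambda-L)^{-1}$.

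\begin{lem}\label{lem.cauchy}
Problem \eqref{CP} has a unique mild solution with $h^\e\in C([0,\infty);\cH)$. For $t>0$,
\begin{align}
\|h^\e(t)\|_\cH&\le\|h^{in}\|_\cH,\label{bound}\\
\|\sqrt\nu\,h^\e(t)\|_\cH&\le\|\min(\nu,1/t)^{1/2}\,h^{in}\|_\cH+C\|h^{in}\|_\cH,\label{bound.nu}
\end{align}
with $C$ independent of $\e$ and $t$. For $\lambda>0$ and almost every $k$, the function $u^\e=\int_0^\infty e^{-\lambda t}\hat h^\e(t)\,dt$ solves
\begin{equation}\label{stat}
(\e^\gamma\lambda+ia)u^\e+\nu(u^\e-Pu^\e)=\e^\gamma g
\end{equation}
with $g=\hat h^{in}(k,\cdot)$.
\end{lem}

\begin{proof}
Multiplication by $-\e^{-\gamma}(\nu+ia)$ generates a semigroup on $\cH$, and $\e^{-\gamma}\nu P$ is bounded. Hence \eqref{fourier} is solved by a semigroup. Inequality \eqref{diss} gives \eqref{bound} for data in the domain of the generator, and by density for all data. Equation \eqref{stat} is the resolvent equation.

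Duhamel's formula reads
\[
h^\e(t,x,v)=e^{-\nu t/\e^\gamma}h^{in}(x-\e^{1-\gamma}tv,v)
+\int_0^t\frac{\nu}{\e^\gamma}\,e^{-\nu s/\e^\gamma}\,Ph^\e(t-s,x-\e^{1-\gamma}sv,v)\,ds .
\]
By \eqref{P} and \eqref{bound}, the $L^2_x$ norm of the integral is at most $C|\phi(v)|\,\|h^{in}\|_\cH$. Since $\sqrt\nu\,|\phi|\in H$ and $\nu e^{-2\nu t/\e^\gamma}\le\min(\nu,1/t)$, we obtain \eqref{bound.nu}.
\end{proof}

\section{The stationary equation}\label{sec.stat}

In this section $k\ne0$ is fixed. We write the elements of $N$ as
\[
p=\rho_p+v\cdot m_p+\frac{|v|^2-d}{2}\,\theta_p,
\]
with $\theta_p=0$ in case 2. On $N$ we define the sesquilinear forms
\[
J(p,q)=\int_{\R^d}(k\cdot v)\,p\bar q\,M\,dv,\qquad
B^\e(p,q)=\e^{-\gamma}\int_{\R^d}\frac{a^2}{\nu+ia}\,p\bar q\,M\,dv .
\]
Both integrals converge absolutely by \eqref{int}, because $|a^2/(\nu+ia)|\le|a|$.

\subsection{The acoustic form}
The form $J$ is Hermitian. Radial symmetry and \eqref{mom} give
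\[
J(p,1)=k\cdot m_p,\qquad J(p,v_j)=k_j(\rho_p+\theta_p),
\]
and, if energy is conserved, $J(p,|v|^2)=(d+2)\,k\cdot m_p$. The kernel of $J$ is therefore
\[
N_k=\{p\in N:\ k\cdot m_p=0,\ \rho_p+\theta_p=0\}.
\]
Its elements have the form $p=v\cdot m_p+\psi\,\theta_p$. By \eqref{mom} again,
\begin{equation}\label{gram}
(p,q)=m_p\cdot\bar m_q+\frac{d+2}{2}\,\theta_p\bar\theta_q\qquad\text{for }p,q\in N_k .
\end{equation}
We denote by $\Pi_k$ the orthogonal projection of $H$ onto $N_k$.

\subsection{The diffusion form}

\begin{lem}\label{lem.B}
As $\e\to0$, the forms $B^\e$ converge to a form $B$ on $N$. There is a constant $\kappa>0$, independent of $k$, such that $B(p,q)=(\Lambda_kp,q)$ for $p,q\in N_k$, where $\Lambda_k:N_k\to N_k$ is given by
\[
\Lambda_kp=\kappa|k|^\gamma\,\psi\,\theta_p\quad\text{under Assumption~\ref{ass.1}},\qquad
\Lambda_kp=\kappa|k|^\gamma p\quad\text{under Assumption~\ref{ass.2}}.
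\]
\end{lem}

\begin{proof}
Fix $p,q\in N$, and choose orthonormal coordinates with the first axis in the direction of $k$. Outside $\Omega$ the frequency $\nu$ is bounded below and all moments of $M$ are finite. This region thus contributes $O(\e^{2-\gamma})$ to $B^\e(p,q)$. To treat $\Omega$, set
\[
R=(\e|k|)^{1/(\beta-1)},\qquad \sigma=d+\beta+\gamma(1-\beta),\qquad
G(v)=\mathbf 1_\Omega\,|v|^\sigma M\,p\bar q .
\]
Under the dilation $v=Rw$ we have $a=R^\beta w_1$, and $\nu=R^\beta|w|^\beta$ on $\Omega$. Since $R^{d+\beta-\sigma}=(\e|k|)^\gamma$,
\begin{equation}\label{dil}
B^\e(p,q)=|k|^\gamma\int_{\R^d}G(Rw)\,E(w)\,dw+O(\e^{2-\gamma}),\qquad
E(w)=\frac{w_1^2\,|w|^{-\sigma}}{|w|^\beta+iw_1}.
\end{equation}
The kernel $E$ is integrable. Indeed, $|E(w)|\le\min(|w|,|w|^{2-\beta})\,|w|^{-\sigma}$, and the radial substitution $s=|w|^{1-\beta}$ gives
\[
\int_{\R^d}|E|\,dw\le C\int_0^\infty\frac{\min(s,s^2)}{s^{1+\gamma}}\,ds<\infty,
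\]
because $1<\gamma<2$. The following table shows that $G$ is bounded and that $G(Rw)$ has a limit $G_0(w)$ for every $w\neq0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\text{case}&\sigma&G\text{ on }\Omega&\lim R&G_0(w)\\ \hline
\text{1(i)}&d+\alpha-4&c_0|v|^{-4}p\bar q&\infty&c_0\,\theta_p\bar\theta_q/4\\
\text{1(ii)}&0&Mp\bar q&0&(2\pi)^{-d/2}\,p(0)\bar q(0)\\
\text{2}&d+\alpha-2&c_0|v|^{-2}p\bar q&\infty&c_0\,(w\cdot m_p)(w\cdot\bar m_q)/|w|^2
\end{array}
\]
Dominated convergence therefore applies in \eqref{dil}. As $G_0$ is even and $\operatorname{Im}E$ is odd, the limit is
\[
B(p,q)=|k|^\gamma\int_{\R^d}G_0\,d\mu,\qquad
d\mu=\operatorname{Re}E\,dw=\frac{w_1^2\,|w|^{\beta-\sigma}}{|w|^{2\beta}+w_1^2}\,dw .
\]

Now let $p,q\in N_k$. Then $p(0)=-\frac{d+2}{2}\theta_p$, the first component of $m_p$ vanishes, and the same holds for $q$. The finite positive measure $\mu$ is invariant under orthogonal transformations of $(w_2,\dots,w_d)$. Comparison with \eqref{gram} gives the assertion, with
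\begin{equation}\label{kappa}
\kappa=\frac{c_0\,\mu(\R^d)}{2(d+2)},\qquad
\kappa=\frac{(d+2)\,\mu(\R^d)}{2(2\pi)^{d/2}},\qquad
\kappa=c_0\int_{\R^d}\frac{w_2^2}{|w|^2}\,d\mu
\end{equation}
in cases 1(i), 1(ii) and 2 respectively. (In case 2 with $d=1$ we have $N_k=\{0\}$, and any $\kappa>0$ will do.)
\end{proof}

\subsection{Convergence of the resolvent}\label{sec.res}

\begin{prop}\label{prop.res}
Let $\lambda>0$ and $g\in H$, and let $u^\e\in H$ solve \eqref{stat} along a sequence $\e\to0$. Then $\|u^\e\|\le\|g\|/\lambda$ and
\[
u^\e\to(\lambda+\Lambda_k)^{-1}\Pi_k\,g\qquad\text{strongly in }H.
\]
\end{prop}

\begin{proof}
Equation \eqref{stat} shows that $(\nu+ia)u^\e\in H$. Taking its inner product with $u^\e$ and using \eqref{diss}, we get the stated bound. Hence $p^\e=Pu^\e$ is bounded in the finite-dimensional space $N$. It suffices to prove the convergence along any subsequence for which $p^\e$ has a limit $p\in N$. Solving \eqref{stat} for $u^\e$, we find
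\[
u^\e=\frac{\nu p^\e+\e^\gamma g}{\nu+ia+\e^\gamma\lambda}.
\]
This tends to $p$ almost everywhere and is dominated by $C|\phi|+|g|/\lambda$. Thus $u^\e\to p$ in $H$.

To identify $p$, write \eqref{stat} as
\[
(\nu+ia)(u^\e-p^\e)=\e^\gamma(g-\lambda u^\e)-ia\,p^\e
\]
and multiply by $r^\e=\nu/(\nu+ia)$. The left hand side becomes $\nu(u^\e-Pu^\e)$, which is orthogonal to $N$ by \eqref{P}. Since $ia\,r^\e=ia+a^2/(\nu+ia)$, we obtain
\begin{equation}\label{key}
\big(r^\e(g-\lambda u^\e),\,q\big)=i\e^{1-\gamma}J(p^\e,q)+B^\e(p^\e,q)\qquad\text{for all }q\in N.
\end{equation}
We have $|r^\e|\le1$ and $r^\e\to1$ almost everywhere, so the left hand side tends to $(g-\lambda p,q)$. The last term tends to $B(p,q)$ by Lemma~\ref{lem.B}. As $\e^{1-\gamma}\to\infty$, it follows that $J(p,q)=0$ for all $q\in N$, that is, $p\in N_k$.

For $q\in N_k$ the term $J(p^\e,q)$ vanishes for every $\e$. The limit of \eqref{key} is then
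\[
(g-\lambda p,q)=(\Lambda_kp,q)\qquad\text{for all }q\in N_k,
\]
which says that $(\lambda+\Lambda_k)p=\Pi_kg$. Since $\Lambda_k\ge0$, this determines $p$.
\end{proof}

\section{The macroscopic limits}\label{sec.proof}

\begin{proof}[Proof of Theorems~\ref{thm.1} and~\ref{thm.2}]
Let $h=f/M$, where $f$ is the asserted limit. We have $(\hat h^{in},v_j)=\hat m^{in}_j$ and, if energy is conserved, $(\hat h^{in},\psi)=\frac d2\hat\theta^{in}-\hat\rho^{in}$. Hence, by \eqref{gram},
\[
\Pi_k\hat h^{in}=v\cdot\widehat{\mathbb Pm^{in}}+\psi\,\frac{d\,\hat\theta^{in}-2\hat\rho^{in}}{d+2},
\]
where the last term is absent under Assumption~\ref{ass.2}. In both theorems, the macroscopic equations therefore say that
\[
\hat h(t,k)=e^{-t\Lambda_k}\Pi_k\hat h^{in}(k).
\]
The Laplace transform of this function is $(\lambda+\Lambda_k)^{-1}\Pi_k\hat h^{in}(k)$.

Fix $\lambda>0$ and a sequence $\e\to0$. By Lemma~\ref{lem.cauchy} and Proposition~\ref{prop.res}, for almost every $k$ the Laplace transform of $\hat h^\e$ converges in $H$ to that of $\hat h$, and its norm is at most $\|\hat h^{in}(k)\|/\lambda$. Dominated convergence in $k$ and Plancherel's theorem give
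\[
\int_0^\infty e^{-\lambda t}h^\e(t)\,dt\to\int_0^\infty e^{-\lambda t}h(t)\,dt\qquad\text{in }\cH .
\]
The functions $e^{-\lambda t}\varphi$ with $\lambda>0$ and $\varphi\in\cH$ span a dense subspace of $L^1(0,\infty;\cH)$, by the Weierstrass theorem in the variable $e^{-t}$. Together with the uniform bound \eqref{bound}, this proves (a).

In each situation listed in (b), estimate \eqref{bound.nu} bounds $h^\e$ in $L^\infty(\delta,\infty;L^2_{x,v}(\nu M))$, and $h$ belongs to this space by \eqref{int}. It is thus enough to show that
\[
\int_\delta^\infty\big(h^\e-h,\,\nu\varphi\big)_\cH\,dt\to0
\]
for a dense set of $\varphi\in L^1(\delta,\infty;L^2_{x,v}(\nu M))$. We take those $\varphi$ that vanish for large $|v|$. Since $\nu$ is locally bounded, they satisfy $\nu\varphi\in L^1(\delta,\infty;\cH)$, and the convergence follows from (a).
\end{proof}

\end{document}
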